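\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Rotation vectors in generic families]{Rotation vectors of minimizing measures in generic families of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

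\begin{abstract}
For a generic potential, the minimizing measures of each member of a $d$-dimensional family of Lagrangians form a simplex of dimension at most $(d+j)/2$, where $j$ is the dimension of the set of their rotation vectors. For smooth time-periodic Lagrangians we also prove that, generically, two minimizing measures with the same rotation vector never have disjoint supports.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected manifold $M$, of dimension $m$ and first Betti number $b_1$. The time variable lives in $\T$, which is $\R/\Z$ (the time-periodic case) or a point (the autonomous case). We call a $C^2$ function $L:\T\times TM\to\R$ \emph{Tonelli} if it is superlinear with positive definite Hessian on the fibers and has a complete Euler--Lagrange flow. As in \cite{BC}, it is \emph{strong Tonelli} if it remains Tonelli after the addition of any smooth potential.

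Let $\fM(L)$ be the set of invariant probabilities of least action $\int L\,d\mu$. It is a simplex, and its vertices are the ergodic minimizing measures. A property is \emph{generic in the sense of Ma\~n\'e} if, whatever the strong Tonelli Lagrangian $L$, it is satisfied by $L-u$ for a residual set of $u\in C^\infty(\T\times M)$.

Ma\~n\'e \cite{Ma} showed that $\fM(L)$ is generically a point. Bernard and Contreras \cite{BC} extended this to a convex family $A$ of finite dimension $d$: for generic $u$, one has $\dim\fM(L-u)\le d$ for all $L\in A$. Bernard \cite{B1} then proved that the exceptional potentials form a countably rectifiable set of positive codimension. Our first aim is to lower the bound itself.

Let $\vec A$ be the vector space spanned by the differences of elements of $A$. The \emph{rotation vector} of a compactly supported measure $\mu$ is the linear form $\rho(\mu):f\mapsto\int f\,d\mu$ on $\vec A$. The \emph{defect} $\dfc\fM(L)$ is the dimension of the kernel of $\rho$ on the span of $\fM(L)-\fM(L)$, so that
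$$
\dim\fM(L)=\dim\rho(\fM(L))+\dfc\fM(L).
$$
We say that a set is \emph{$\kappa$-negligible} if it has zero $\kappa$-dimensional Hausdorff measure when $\kappa>0$, and if it is empty when $\kappa\le0$.

\begin{Thm}\label{main}
For every convex family $A$ of strong Tonelli Lagrangians of finite dimension $d$, there is a residual set $\cO\subset C^\infty(\T\times M)$ such that, for $u\in\cO$ and $L\in A$,
$$
\dim\fM(L-u)\le\tfrac12\big(d+\dim\rho(\fM(L-u))\big),
$$
with strict inequality unless $\dim\rho(\fM(L-u))=d$. More precisely, for $u\in\cO$ and all integers $j\ge0$, $e\ge1$, the set
$$
\{L\in A:\ \dim\rho(\fM(L-u))\ge j,\ \dfc\fM(L-u)\ge e\}
$$
is $(d-j-2e)$-negligible.
\end{Thm}

Since $\dim\rho(\fM(L-u))\le d$, this contains the theorem of \cite{BC}.

The main example is Mather's family \cite{Mat}. Choose closed forms $\omega_c$ depending linearly on their class $c\in H^1(M,\R)$, and write $L-c$ for $L-\omega_c$. Then $\rho(\mu)\in H_1(M,\R)$ is the usual rotation vector. The function $\alpha_L(c)=-\min\int(L-c)\,d\mu$ is convex, and $\partial\alpha_L(c)=\rho(\fM(L-c))$. The set $\fM_h(L)$ of invariant probabilities of least action among those with rotation vector $h$ equals $\fM(L-c)\cap\rho^{-1}(h)$, for any $c$ with $h\in\partial\alpha_L(c)$.

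Is $\fM_h(L)$ generically a point for all $h$ at once? Bessi and Massart \cite{BM} discuss this question among Ma\~n\'e's problems and solve its codimension one analogue. For Lagrangian systems they record the bound $\dim\fM_h(L)\le b_1$ of \cite{BC} as the best available, and we know of no better one in the literature. It can be halved.

\begin{Cor}\label{homology}
Let $b_1\ge1$. Generically in the sense of Ma\~n\'e,
$$
\dim\fM_h(L)<b_1/2\qquad\text{for every }h\in H_1(M,\R),
$$
and for each $e\ge1$ the set $\{h:\dim\fM_h(L)\ge e\}$ is $(b_1-2e)$-negligible. In particular, all the sets $\fM_h(L)$ are points if $b_1\le2$.
\end{Cor}

The threshold $b_1/2$ is the limit of what convexity alone can give (Remark~\ref{sharp}). Our second theorem goes beyond it by using the dynamics. It holds for all $m$ and $b_1$.

\begin{Thm}\label{disjoint}
Let $\T=\R/\Z$ and let $L$ be a $C^\infty$ strong Tonelli Lagrangian. There is a residual set $\cO\subset C^\infty(\T\times M)$ such that, for $u\in\cO$ and every $h\in H_1(M,\R)$, the supports of any two measures in $\fM_h(L-u)$ intersect.
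\end{Thm}

Recall that the Mather set of $c$ is the union of the supports of the measures in $\fM(L-c)$. It is shown in \cite{BC} that generically each $c$ has at most $1+b_1$ static classes. We can replace $b_1$ by the dimension of the corner of $\alpha$ at $c$.

\begin{Cor}\label{static}
For $L$ and $u$ as in Theorem~\ref{disjoint} and every $c\in H^1(M,\R)$, measures in $\fM(L-u-c)$ with pairwise disjoint supports have affinely independent rotation vectors. The number of static classes of $c$, and the number of connected components of its Mather set, are at most
$$
1+\dim\partial\alpha_{L-u}(c).
$$
In particular, at every point of differentiability of $\alpha_{L-u}$ the Mather set is connected and there is only one static class.
\end{Cor}

Indeed, an affine dependence would give two convex combinations with disjoint supports and equal rotation vectors. The static classes are disjoint compact invariant sets, each carrying a minimizing measure, and the same is true of the components of the Mather set.

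We do not settle the uniqueness question for $b_1\ge3$. In the smooth time-periodic case, what remains to be excluded is a pair of distinct minimizing measures with the same rotation vector and intersecting supports. Theorem~\ref{disjoint} is not proved for autonomous potentials.

Theorem~\ref{main} combines the linear programming framework of \cite{Ma,BC} with Minty's parametrization of monotone operators and a Sard type estimate. The link between segments on convex surfaces and Sard's theorem for differences of convex functions is due to Pavlica and Zaj\'\i\v cek \cite{PZ}; see \cite{PZ2} for that theorem in the plane.

For Theorem~\ref{disjoint} we must destroy the tangencies between two $\alpha$-functions. If one of the two graphs could be translated, the cap covering method of Ewald, Larman and Rogers \cite{ELR} would apply. A horizontal translation amounts to adding a closed form, which is not a potential. However, a rapidly oscillating potential produces velocity dependent terms after averaging. This is the classical ponderomotive effect; see Cox and Levi \cite{CL} for its magnetic part. We use it to imitate a closed form to arbitrarily high order near any given Lipschitz graph. There are too many graphs to treat one at a time, so we weight them, with a device adapted from the exponential mechanism of McSherry and Talwar \cite{MT}.

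\section{Abstract Results}

The data of this section are
\begin{itemize}
\item a compact convex metrizable subset $\cH$ of a topological vector space, with the space $\cH^*$ of its continuous affine functions;
\item a continuous affine map $\rho:\cH\to\R^d$;
\item a separable Fr\'echet space $E$, with a linear map $E\to\cH^*$ which is continuous for the uniform norm.
\end{itemize}
Fix $\ell\in\cH^*$, and let $\cM(c,u)$ be the set of minimizers of $\ell-c\cdot\rho-u$ on $\cH$, for $c\in\R^d$ and $u\in E$. If $\mathcal C\subset\cH$ is convex, each element of the span of $\mathcal C-\mathcal C$ defines a linear form on $E$. We let $\dfc\mathcal C$ be the dimension of the space of forms defined by the elements of this span which are annihilated by $\rho$.

\begin{Thm}\label{abstract}
For $u$ in a residual subset of $E$, and all $j\ge0$, $e\ge1$:
\begin{enumerate}
\item[(a)] the set of $c$ such that $\dim\rho(\cM(c,u))\ge j$ and $\dfc\cM(c,u)\ge e$ is $(d-j-2e)$-negligible;
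\item[(b)] the set of $h$ such that $\dfc\big(\cM(c,u)\cap\rho^{-1}(h)\big)\ge e$ for some $c$ is $(d-2e)$-negligible.
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume $j\le d$. Take a tuple $T=(w_1,\dots,w_e)$ from a fixed countable dense subset of $E$, a rational affine subspace $\Pi\subset\R^d$ of dimension $d-j$, and a rational $\eta>0$. Let $\pi$ be the orthogonal projection on the direction of $\Pi$, and $\pi^\perp=\mathrm{Id}-\pi$. Define $\Sigma(u)$ as the set of $(c,h)\in\R^d\times\Pi$ with $|c|\le1/\eta$ such that
\begin{enumerate}
\item[(S1)] $T\big(\cM(c,u)\cap\rho^{-1}(h)\big)$ contains a closed ball $B(x,\eta)$ of $\R^e$;
\item[(S2)] $\pi^\perp\big(\rho(\cM(c,u))-h\big)$ contains the closed ball $B(0,\eta)$ of $\pi^\perp\R^d$.
\end{enumerate}

Let $c$ be as in (a). Choose $T$ so that the direction of $(\rho,T)(\cM(c,u))$ contains $\{0\}\times\R^e$. Choose $\Pi$ to cut transversally, at a point $h$, a $j$-dimensional disc in the relative interior of $\rho(\cM(c,u))$. Then $(c,h)\in\Sigma(u)$ for small $\eta$. Similarly, each pair $(c,h)$ as in (b) lies in some $\Sigma(u)$ with $j=0$. As there are countably many choices, it suffices to show that a given $\Sigma(u)$ is generically $(d-j-2e)$-negligible.

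Let $\kappa=\max(d-j-2e,0)$. Let $\cont_\kappa S$ be the infimum of $\sum r_i^\kappa$ over the countable covers of $S$ by open balls of radii $r_i$. It vanishes exactly when $S$ is $\kappa$-negligible. We check in \ref{open} and \ref{dense} that
$$
\cO(\e)=\{u\in E:\ \cont_\kappa\Sigma(u)<\e\}
$$
is open and dense for each $\e>0$, which proves the theorem.
\end{proof}

\subsection{Open}\label{open}
If $(c_i,u_i)\to(c,u)$, every limit of points of $\cM(c_i,u_i)$ lies in $\cM(c,u)$. Since $\cH$ is compact, (S1) and (S2) pass to the limit. So $\Sigma$ has a closed graph and takes its values in a fixed compact set. An open cover of $\Sigma(u)$ therefore covers $\Sigma(u')$ for $u'$ near $u$.

\subsection{Dense}\label{dense}
Fix $u$ and put $u_y=u+\sum y_iw_i$ for $|y|\le1$. Consider the quadruples $(y,c,h,x)$ such that $(c,h)\in\Sigma(u_y)$ and $x$ is a center as in (S1). They form a bounded set. Split it into finitely many pieces, on each of which $x$ varies by at most $\eta/2$.

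Take two quadruples in one piece, and write $\Delta c=c-c'$, and so on. Comparing the two minimization problems gives
\begin{equation}\label{mono}
\Delta c\cdot(\rho(\mu)-h')+\Delta y\cdot(T(\mu)-x')\ge0\qquad\text{for all }\mu\in\cM(c,u_y).
\end{equation}
By (S1) we can choose $\mu$ with $\rho(\mu)=h$ and $\Delta y\cdot(T(\mu)-x)=-\eta|\Delta y|$. Hence
$$
\tfrac\eta2|\Delta y|\le\Delta c\cdot\Delta h=\pi\Delta c\cdot\Delta h .
$$
Set $z=\pi c+h\in\Pi$. The last product is nonnegative, so $|\pi\Delta c|$ and $|\Delta h|$ are at most $|\Delta z|$, and
$$
|\Delta y|\le|\Delta z|^2/(2\eta).
$$
By (S2) we can also choose $\mu$ with $\pi^\perp\Delta c\cdot(\rho(\mu)-h)=-\eta|\pi^\perp\Delta c|$. Then \eqref{mono} gives $\eta|\pi^\perp\Delta c|\le C(|\pi\Delta c|+|\Delta y|)\le C|\Delta z|$.

Thus on each piece $(c,h)$ is a Lipschitz function of $z$, and $y$ is a function of $z$ to which Proposition~\ref{sard} of the appendix applies. It follows that $\Sigma(u_y)$ is $(d-j-2e)$-negligible for almost every $y$, so $u$ is in the closure of $\cO(\e)$.

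\begin{Rem}\label{sharp}
When $d>2e$, the set in (b) can be nonempty for an open set of $u$. This is a form of Whitney's example \cite{W}. Take a self-similar Cantor set $Z\subset\R^d$ with $q^d$ separated pieces of ratio $1/(2q)$, where $q^d\ge(4q^2)^e$. Mapping digits to digits in base $4q^2$ gives a surjection $W:Z\to[0,1]^e$ with $|\Delta W|\le C|\Delta c|^2$. It has a $C^{1,1}$ extension with $dW=0$ on $Z$. For large $\Lambda$ the function
$$
G(c,y)=\Lambda|c|^2+\max\big(0,\,y_1+W_1(c),\dots,y_e+W_e(c)\big)
$$
is convex. On a large ball it has the form $\max_\cH(c\cdot\rho+y\cdot T-\ell)$, with $\cH\subset\R^{d+e+1}$ and $E=\R^e$. For each $y\in[-1,0]^e$ there is $c\in Z$ at which $\partial G$ is the product of the point $2\Lambda c$ with an $e$-simplex. We do not claim that this example arises from a Lagrangian.
\end{Rem}

\subsection{Tangencies}
For $\ell\in\cH^*$ consider the dual convex functions
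$$
\alpha_\ell(c)=\max_\cH(c\cdot\rho-\ell),\qquad\beta_\ell(h)=\min\{\ell(\mu):\rho(\mu)=h\}.
$$
All the $\beta_\ell$ have the same domain $\rho(\cH)$. Suppose that $d\ge1$ and that this domain contains $B(0,R+2)$. We are given
\begin{itemize}
\item nonempty finite sets $Y\subset Y'$ with $\#Y'\le2\#Y$;
\item functions $\ell_*$ and $\ell_y$, $y\in Y'$, in $\cH^*$, bounded in modulus by $C_0$; we write $\alpha_*,\alpha_y,\beta_*,\beta_y$ for the associated functions;
\item a number $J\ge\diam\rho(\cH)$, and nonnegative functions $F_P\in\cH^*$ indexed by a set $\cP$ with at most $2^{J-1}$ elements;
\item two numbers $\sigma,\tau\in(0,1]$.
\end{itemize}

\begin{Thm}\label{tangency}
Assume the following.
\begin{enumerate}
\item[(i)] For $y\in Y$ and $|c|\le R$ there is $P\in\cP$ with
$$F_P\le\ell_y-c\cdot\rho+\alpha_y(c)+\tau\quad\text{on }\cH.$$
\item[(ii)] For $P\in\cP$ and $b\in\R^d$, $|b|\le\sigma$, there is an injection $\Phi_{P,b}:Y\to Y'$ such that, for $y'=\Phi_{P,b}(y)$,
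$$|\ell_{y'}-\ell_y+b\cdot\rho|\le10^{-4}J^{-1}(F_P+\tau)\quad\text{on }\cH.$$
\item[(iii)] For $y\in Y$ and $b_0\in[-\sigma,\sigma]$ there are $c,h\in B(0,R)$ with
$$\alpha_y(c)+b_0=\alpha_*(c),\qquad h\in\partial\alpha_y(c)\cap\partial\alpha_*(c).$$
\end{enumerate}
Then $\sigma^{d+1}\le CJ^d\tau$, where $C$ depends only on $d$ and $C_0$.
\end{Thm}

\begin{proof}
Put $\e=1/(100J)$ and $U=B(0,R+1)$. For $y\in Y'$ and $h\in U$, write $f=\beta_y+\beta_*$ and define
\begin{align*}
V(y,h)&=\{x:\ f(h+x)+f(h-x)-2f(h)\le\tau\},\\
V^*(y,h)&=\{p:\ |p\cdot x|\le\tau\ \text{ for all }x\in V(y,h)\},\\
D_P(y,h)&=\max\{F_P(\mu):\ \rho(\mu)=h,\ \ell_y(\mu)\le\beta_y(h)+\tau\},\\
k_P(y,h)&=(\tau+D_P(y,h))^{-J}\Big/\sum\nolimits_{Q\in\cP}(\tau+D_Q(y,h))^{-J}.
\end{align*}
Let $\Omega(y,h)$ be the set of $(b_0,b)\in\R\times\R^d$ such that
$$
|\beta_y(\xi)-\beta_*(\xi)-b_0+b\cdot\xi|\le2\tau\qquad\text{for all }\xi\in h+\tfrac1{16}V(y,h).
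$$
Two such affine functions differ by at most $4\tau$ at $h$, and their slopes differ by an element of $64V^*(y,h)$. Denoting volume by $|\cdot|$, we get
\begin{equation}\label{omega}
|\Omega(y,h)|\le C\tau\,|V^*(y,h)|.
\end{equation}

Fix $|b_0|\le\sigma$, $|b|\le\sigma$ and $y\in Y$. Take $c,h$ from (iii), and write $V=V(y,h)$ and $\cE=\ell_y-c\cdot\rho+\alpha_y(c)\ge0$. Call $P$ \emph{good} if $D_P(y,h)\le5\tau$. By (i), some $P$ has $D_P(y,h)\le2\tau$. Since $2^{J-1}(6\tau)^{-J}=\frac12(3\tau)^{-J}$, we have
\begin{equation}\label{good}
\sum\nolimits_{P\text{ good}}k_P(y,h)\ge\tfrac12 .
\end{equation}
We claim that, if $P$ is good, $y'=\Phi_{P,b}(y)$ and $h'\in h+\e V\subset U$, then
\begin{equation}\label{claim}
k_P(y',h')\ge\tfrac12k_P(y,h),\qquad V(y',h')\subset8V,\qquad(b_0,b)\in\Omega(y',h').
\end{equation}

\smallskip
\emph{Step 1: comparison of $y$ and $y'$.} Let $g_1(x)$ be the minimum of $\cE$ on $\rho^{-1}(h+x)$, attained at a point $\nu_x$. Let $g_*(x)=\beta_*(h+x)-\beta_*(h)-c\cdot x$ and $g=g_1+g_*$. The convex functions $g_1$ and $g_*$ are nonnegative and vanish at $0$, and $V=\{x:g(x)+g(-x)\le\tau\}$. In particular $g_1,g_*\le\tau$ on $V$.

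If $\rho(\mu)=h$, then mixing $\mu$ with $\nu_0$ shows that $F_P(\mu)\le5\max(\tau,\cE(\mu))$. If $\rho(\mu)=h+x$ with $x\in V$, we apply this to $\frac12(\mu+\nu_{-x})$ and get $F_P(\mu)\le10(\cE(\mu)+\tau)$. Put $\cE'=\ell_{y'}+(b-c)\cdot\rho+\alpha_y(c)$, and let $g_1'(x)$ be its minimum on $\rho^{-1}(h+x)$. By (ii),
\begin{equation}\label{compare}
|\cE'-\cE|\le\tfrac\e4(\cE+\tau)\ \text{ on }\rho^{-1}(h+V),\qquad|g_1'-g_1|\le\tfrac\e2\tau\ \text{ on }V.
\end{equation}

\smallskip
\emph{Step 2: the weights.} Write $h'=h+\e x$ with $x\in V$. Suppose that $\mu$ is admissible in the definition of $D_Q(y,h)$, that is, $\rho(\mu)=h$ and $\cE(\mu)\le\tau$. Then $\mu'=(1-10\e)\mu+10\e\,\nu_{x/10}$ has $\rho(\mu')=h'$ and $\cE(\mu')\le(1-9\e)\tau$. By \eqref{compare}, $\cE'(\mu')\le g_1'(\e x)+\tau$, so $\mu'$ is admissible for $(y',h')$.

Conversely, if $\mu'$ is admissible for $(y',h')$, then $\cE'(\mu')\le(1+\frac32\e)\tau$, and so $\cE(\mu')\le(1+3\e)\tau$. Hence $(1-10\e)\mu'+10\e\,\nu_{-(1-10\e)x/10}$ is admissible for $(y,h)$.

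Since $F_Q\ge0$, each of $D_Q(y,h)$ and $D_Q(y',h')$ is at least $1-10\e$ times the other, for every $Q\in\cP$. As $(1-10\e)^{2J}\ge\frac12$, the first part of \eqref{claim} follows.

\smallskip
\emph{Step 3: the regions.} The function $g'=g_1'+g_*$ differs from $(\beta_{y'}+\beta_*)(h+\cdot)$ by an affine function. We have $g'(0)\le\frac12\e\tau$ and $g'(\pm\e x)\le\frac32\e\tau$. Let $z\in V(y',h')$. Writing $\pm z/8=\frac18(\e x\pm z)+\frac18(-\e x)+\frac34\cdot0$, we get $g'(z/8)+g'(-z/8)\le\tau/4$. By convexity the same holds for $\lambda z$, $0\le\lambda\le1$.

The function $\lambda\mapsto g(\lambda z/8)+g(-\lambda z/8)$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. It vanishes at $0$, and by \eqref{compare} it is at most $\tau/2$ wherever it is at most $\tau$. So it never exceeds $\tau$, and $z\in8V$.

It follows that $h'+\frac1{16}V(y',h')\subset h+V$. For $\xi\in h+V$ we have
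$$
|\beta_{y'}(\xi)-\beta_*(\xi)-b_0+b\cdot\xi|=|g_1'(\xi-h)-g_*(\xi-h)|\le2\tau .
$$
This completes the proof of \eqref{claim}.

\smallskip
\emph{Step 4: counting.} Average \eqref{claim} over $h'\in h+\e V$ and use \eqref{good}. We obtain
$$
1\le4\,(8/\e)^d\sum_{P\in\cP}\int_Uk_P(y',h')\,\frac{\mathbf 1_{\Omega(y',h')}(b_0,b)}{|V(y',h')|}\,dh',\qquad y'=\Phi_{P,b}(y).
$$
Sum over $y\in Y$. Each $\Phi_{P,b}$ is injective and $\sum_Pk_P=1$, so
$$
\#Y\le4\,(8/\e)^d\sum_{y'\in Y'}\int_U\frac{\mathbf 1_{\Omega(y',h')}(b_0,b)}{|V(y',h')|}\,dh'.
$$
Finally integrate over $|b_0|\le\sigma$, $|b|\le\sigma$. By \eqref{omega} and Proposition~\ref{volume} of the appendix, $\sigma^{d+1}\#Y\le CJ^d\tau\,\#Y'$.
\end{proof}

\section{Application to Lagrangian dynamics}

Let $B_n=\{(t,x,v):|v|\le n\}$. Let $\cH_n$ be the set of holonomic probabilities, in the sense of \cite[\S1]{Ma}, which are supported in $B_n$. It is convex, compact and metrizable. We use two classical facts about a Tonelli Lagrangian $L$.
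\begin{itemize}
\item The elements of $\fM(L)$ are exactly the minimizers of the action among holonomic probabilities \cite[\S1]{Ma}.
\item The union of their supports is compact, and is contained in the graph of a Lipschitz vector field $X:\T\times M\to TM$ \cite[Prop.~4 and Thm.~2]{Mat}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{homology}]
Write the elements of $A$ as $L_0-\sum c_if_i$, where $(f_i)$ is a basis of $\vec A$. Apply Theorem~\ref{abstract} to each $\cH_n$, with $E=C^\infty(\T\times M)$ acting by integration, and intersect the residual sets. For given $L\in A$ and $u$, the set $\fM(L-u)$ equals $\cM(c,u)$ for large $n$. Signed measures carried by one graph are separated by $E$, so the two notions of defect agree.

Part (a) now gives the second assertion of Theorem~\ref{main}. If $j=\dim\rho(\fM(L-u))$ and the defect $e$ is positive, that assertion forces $j+2e<d$, which is the strict inequality. If $e=0$, the first assertion just says $j\le d$. Part (b), applied to Mather's family, gives Corollary~\ref{homology}.
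\end{proof}

The rest of the section proves Theorem~\ref{disjoint}. We take $\T=\R/\Z$ and $d=b_1$, and we may assume $d\ge1$ by Theorem~\ref{main}.

\subsection{Reduction to a tangency}
Choose a countable family of smooth functions $\chi:\T\times M\to[0,1]$ such that any two disjoint compact sets lie in $\{\chi=1\}$ and $\{\chi=0\}$ for some $\chi$. For such a $\chi$ and an integer $R_0$, let $\mathcal B$ be the set of $u$ for which there are $|c|\le R_0$ and $\mu_1,\mu_2\in\fM(L-u-c)\cap\cH_{R_0}$ with
$$
\rho(\mu_1)=\rho(\mu_2),\qquad\int\chi\,d\mu_1=1,\qquad\int\chi\,d\mu_2=0.
$$
By the graph property, each $u$ for which the conclusion of Theorem~\ref{disjoint} fails lies in one of these countably many sets. They are closed, because $\cH_{R_0}$ is compact and $\alpha_{L-u}(c)$ is continuous in $(u,c)$. We suppose that one of them has an interior point and seek a contradiction.

After absorbing this point into $L$, there is $r$ such that $\chi w\in\mathcal B$ whenever $\|w\|_{C^r}$ is small. Put $L_1=L+1-\chi$ and $L_*=L+\chi$. For $|w|\le1$ we have
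$$
L_1-w\ge L-\chi w,\qquad L_*\ge L-\chi w,
$$
with equality on $\{\chi=1\}$ and on $\{\chi=0\}$ respectively. So $\mu_1$ minimizes $L_1-w-c$ and $\mu_2$ minimizes $L_*-c$, with the same action. Hence there is $R$ such that, for all $C^r$-small $w$,
\begin{equation}\label{tang}
\alpha_{L_1-w}(c)=\alpha_{L_*}(c),\quad h\in\partial\alpha_{L_1-w}(c)\cap\partial\alpha_{L_*}(c)\quad\text{for some }|c|,|h|\le R.
\end{equation}

The constants in Mather's compactness and graph theorems are locally uniform. We use this in the following form.
\begin{enumerate}
\item[(U)] For each large $n$ there are $\Lambda,\e_0>0$ with this property. Let $L'$ be Tonelli, with $|L'-L_1|\le1$ everywhere and $\|L'-L_1\|_{C^2(B_{n+1})}\le\e_0$, and let $|c|\le R+1$. Then the measures of $\fM(L'-c)$ are carried by the graph of a $\Lambda$-Lipschitz vector field of norm at most $n$.
\end{enumerate}
Indeed, an orbit in their support minimizes the action on each unit time interval. By superlinearity its speed is below a fixed constant at some instant of the interval. Completeness of the flow of $L_1$ and continuous dependence then confine it to $B_n$. The constants of the crossing lemma in \cite{Mat} involve only $C^2$ bounds and the convexity of the Lagrangian on such a compact set.

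Fix $n$ so that (U) holds, $\fM(L_*-c)\subset\cH_n$ for $|c|\le R+1$, and $\rho(\cH_n)\supset B(0,R+2)$. Set
$$
K=r+3,\qquad N=(2K+1)(d+1)+3 .
$$
Let $H$ be the Hamiltonian of $L_1$. Let $\cK$ be a compact neighborhood of the Legendre image of $B_{n+1}$, and $\cK'$ a compact neighborhood of $\cK$.

\subsection{Oscillating potentials}
Call $\psi\in C^\infty(M)$ \emph{slow} if $|d\psi(H_p)|\le\frac12$ on $\cK'$. For a slow $\psi$ define, near $B_{n+1}$,
$$
Q_\psi(t,x,v)=\frac{\Gamma(d\psi,d\psi)}{(1+d\psi(v))^2},\qquad\Gamma=(\partial_v^2L_1)^{-1}.
$$

\begin{Lem}\label{span}
For each $N_1$ there are slow functions $\psi_1,\dots,\psi_q$ such that, at every point of $B_{n+1}$, the Taylor polynomials in $v$ of order $N_1$ of the $Q_{\psi_j}$ span all polynomials of degree at most $N_1$.
\end{Lem}

\begin{proof}
By compactness it is enough to treat one point $(t,x,v_0)$. Every small $\xi\in T_x^*M$ is the differential of a slow function $\psi$, and on this fiber $Q_\psi=-\sum\Gamma^{il}\partial_i\partial_l\log(1+\xi\cdot v)$.

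Suppose that a distribution $S$ supported at $v_0$ annihilates all these functions. Then $S'=\sum\partial_i\partial_l(\Gamma^{il}S)$ annihilates the constants and all the $\log(1+\xi\cdot v)$. Expanding in $\xi$, it annihilates all polynomials, so $S'=0$. If $S\ne0$, the leading symbol of $S'$ is the product of that of $S$ with a positive definite quadratic form, and cannot vanish. Hence $S=0$.
\end{proof}

Given slow functions $\psi_1,\dots,\psi_q$, write $Q_j=Q_{\psi_j}$ and $\lambda_j=(4N)^j$. For $1/s\in2\pi\mathbb N$ and $a\in C^\infty(\T\times M,\R^q)$, consider the potential
$$
u_a=s^K\sum_{j=1}^qa_j\cos\theta_j,\qquad\theta_j=\lambda_j\,(t+\psi_j(x))/s .
$$
A \emph{$k$-polynomial} in a collection of functions of $(t,x)$ is a polynomial of degree at most $k$ in their derivatives of order at most $k$. Its coefficients are smooth functions on $B_{n+1}$ which do not depend on $s$.

\begin{Lem}\label{average}
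There is $k\ge N$, depending only on $N$, with the following property. For any choice of slow functions there are $k$-polynomials $A_0,\dots,A_{N-1}$ in $a$, with $A_0=\frac14\sum a_j^2Q_j$, such that, for small $s$ and $\|a\|_{C^k}\le2$, there is a Tonelli Lagrangian $L_a$ satisfying
\begin{enumerate}
\item[(1)] $\alpha_{L_a}=\alpha_{L_1-u_a}$;
\item[(2)] $L_a-L_1$ is $O(s)$, both in the uniform norm and in $C^2(B_{n+1})$;
\item[(3)] $L_a=L_1-s^{2K}\sum_{i<N}s^iA_i(a)+O(s^N)$ on $B_{n+1}$.
\end{enumerate}
The estimates are uniform in $a$.
\end{Lem}

\begin{proof}
Let $I$ be the momentum conjugate to $t$, and use the convention $\{F,G\}=F_pG_x-F_xG_p$, so that $\{I,G\}=G_t$. Consider smooth functions $F(t,x,p,\theta)$ on $\cK'$ which are trigonometric polynomials in independent variables $\theta_1,\dots,\theta_q$. Let $\hat F$ be the result of substituting the phases above for these variables. Then
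$$
\{\hat F,\hat G\}=s^{-1}\widehat{[F,G]},\qquad\{I+H,\hat G\}=s^{-1}\widehat{\cD G},
$$
where, with derivatives and brackets now taken at fixed $\theta$,
\begin{align*}
[F,G]&=\sum\nolimits_j\lambda_j\big(d\psi_j(F_p)G_{\theta_j}-F_{\theta_j}d\psi_j(G_p)\big)+s\{F,G\},\\
\cD&=\cD_0+s\big(\partial_t+\{H,\cdot\}\big),\qquad\cD_0=\sum\nolimits_j\lambda_j\big(1+d\psi_j(H_p)\big)\partial_{\theta_j}.
\end{align*}
If $l\in\Z^q$ and $0<\sum|l_j|\le N$, the last nonzero term dominates the sum $\sum l_j\lambda_j(1+d\psi_j(H_p))$. So $\cD_0$ is invertible on trigonometric polynomials of degree at most $N$ with zero mean.

Put $U=\sum a_j\cos\theta_j$, and look for $g=\sum_{i<N}s^ig_i$ with zero mean. Let $\Psi$ be the time one map on $T^*(\T\times M)$ of the Hamiltonian $s^{K+1}\hat g$, multiplied by a fixed cutoff supported in $\cK'$ and equal to $1$ near $\cK$. It preserves $t$, and $(I+H+u_a)\circ\Psi=I+\tilde H$ for a function $\tilde H(t,x,p)$. Taylor's formula along the flow gives, on $\cK$,
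$$
\tilde H=H+s^K\hat S+O(s^N),\qquad S=\sum_{l=0}^Ns^{lK}\ad_g^l\Big(\frac U{l!}-\frac{\cD g}{(l+1)!}\Big),
$$
where $\ad_g=[g,\cdot]$.

The coefficient of $s^i$ in $S$ is $-\cD_0g_i$ plus an expression in $U,g_0,\dots,g_{i-1}$. By induction this expression has trigonometric degree at most $i+1$, and we choose $g_i$ to cancel its oscillating part. Each $g_i$ is then a polynomial in the derivatives of $a$, whose degree and order are bounded in terms of $N$ alone. The first one is
$$
g_0=\sum_j\frac{a_j\sin\theta_j}{\lambda_j(1+d\psi_j(H_p))}.
$$
Modulo $s^N$, the function $S$ equals its mean. The term $l=0$ has zero mean. So the mean of $S$ is, modulo $s^{K+1}$, the mean of $\frac12s^K[g_0,U]$, which is
$$
\frac{s^K}4\sum_ja_j^2\,\frac{H_{pp}(d\psi_j,d\psi_j)}{(1+d\psi_j(H_p))^2}.
$$

For $k$ large, the generator of $\Psi$ is $O(s^{K-2})$ in $C^3$, and $u_a$ is $O(s^{K-2})$ in $C^2$. Thus $\tilde H-H=O(s)$ in $C^2(\cK')$, while $\tilde H=H+u_a$ outside $\cK'$. So $\tilde H$ is superlinear with positive definite Hessian. Its flow is conjugate by $\Psi$ to that of $H+u_a$, hence complete. Let $L_a$ be its Lagrangian. Then (2) holds. To get (3), expand the Legendre transform in powers of $s$; its Taylor coefficients are polynomials in the $p$-derivatives of the perturbation.

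Assertion (1) is the symplectic invariance of $\alpha$, see \cite{B2}. We recall the reason. The action of an invariant measure for the class $c$ is the mean value of the form $p\,dx+I\,dt-\omega_c$ along the flow on the zero energy level. The Hamiltonian diffeomorphism $\Psi$ conjugates the two flows and changes this form by an exact one.
\end{proof}

\subsection{A finite family of perturbations}
We put $\delta=s^\kappa$, with $\kappa>0$ to be chosen. The order of the choices matters. All the exponents $\gamma,\gamma_i$ below depend only on $m$ and $N$. We choose $\kappa$ after them, then $N_1$, then the functions $\psi_j$ of Lemma~\ref{span}, and finally we let $s\to0$. Multiplicative constants may depend on all these choices except $s$.

Say that a family of functions on $B_{n+1}$ or on $\T\times M$ has \emph{weight} $\gamma\ge1$ if, in a fixed finite atlas and uniformly in the family,
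$$
|\partial_{t,x}^l\partial_v^{l'}g|\le C_{l,l'}\,\delta^{-\gamma(1+l)}\qquad\text{for all }l,l'.
$$
We shall use three facts.
\begin{enumerate}
\item[(W1)] A $k$-polynomial in functions of weight $\gamma$ has weight $k(k+1)\gamma$.
\item[(W2)] Let $X$ be a $\Lambda$-Lipschitz vector field with $|X|\le n$, and let $g$ have weight $\gamma$. There is $\xi:\T\times M\to\R^q$ of weight $\gamma$ such that $\frac12\sum\xi_jQ_j-g=O(\delta^{N_1-\gamma})$ at the points of $B_n$ within distance $\delta$ of the graph of $X$.
\item[(W3)] Expand a function of weight $\gamma$ in an orthonormal basis of Laplace eigenfunctions on $\T\times M$. Its coefficients are $O(\delta^{-\gamma})$. The terms with eigenvalue larger than $\delta^{-4\gamma}$ have a sum which is $O(\delta^l)$ for every $l$. There are $O(\delta^{-2\gamma(m+1)})$ remaining terms.
\end{enumerate}
For (W2), mollify $X$ at scale $\delta$ to get $\bar X$ with $\bar X-X=O(\delta)$ and $\partial^l\bar X=O(\delta^{-l})$. By Lemma~\ref{span}, the bundle map sending $\xi$ to the Taylor polynomial of $\frac12\sum\xi_jQ_j$ is onto, so it has a smooth right inverse. Apply this inverse to the Taylor polynomial of $g$ at $v=\bar X(t,x)$. Fact (W3) follows from the Sobolev embedding and Weyl's bound.

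For $y=(y_1,\dots,y_N)$ with $y_i:\T\times M\to\R^q$, set
$$
a(y)=(1,\dots,1)+\sum_{i=1}^Ns^iy_i .
$$
Substitute this in $\sum s^iA_i(a)$. The constant term in $s$ does not depend on $y$. For $1\le i\le N$, the coefficient of $s^i$ is
$$
G_i(y)=\tfrac12\sum\nolimits_jy_{i,j}Q_j+R_i(y_1,\dots,y_{i-1}),
$$
where $R_i$ is a $k$-polynomial. This triangular form is what will make our maps injective.

We define finite sets $Y_i\subset Y_i'$ by induction on $i$. Suppose that the elements of $Y_1',\dots,Y_{i-1}'$ have weights depending only on $m$ and $N$. By (W1), the values of $R_i$ on them have such a weight $\gamma_i\ge1$. Consider the lattice of $\R^q$-valued combinations of the eigenfunctions of eigenvalue at most $\delta^{-4\gamma_i}$, with coefficients in $s^{N+1}\Z$. Let $Y_i$ and $Y_i'$ consist of the elements whose coefficients are bounded in modulus by
$$
\delta^{-\gamma_i(2m+5)}\qquad\text{and}\qquad\delta^{-\gamma_i(2m+5)}+\delta^{-2\gamma_i}
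$$
respectively. Their weight again depends only on $m$ and $N$. By the count in (W3), $\#Y_i'/\#Y_i\to1$ as $s\to0$. So $Y=\prod Y_i$ and $Y'=\prod Y_i'$ satisfy $\#Y'\le2\#Y$ for small $s$.

Put $J=\delta^{-2m-2}$. Choose $\kappa$ so small that the following are $O(s^{-1/2})$:
\begin{itemize}
\item the numbers $J^d$ and $J\delta^{-3}$;
\item every $k$-polynomial in $y$, for $y\in Y'$;
\item the sum of the uniform norms of the eigenfunctions that were used.
\end{itemize}
Then choose $N_1$ with $\kappa(N_1-\gamma_i)\ge N$ for all $i$. For small $s$ and $y\in Y'$ we have $\|a(y)\|_{C^k}\le2$. So $u_y=u_{a(y)}$ is $O(s)$ in $C^r$, and $L_y=L_{a(y)}$ is defined.

\begin{Lem}\label{shift}
Let $X$ be as in {\rm(W2)} and let $|b|\le s^{2K+1}$. There is an injection $Y\to Y'$, $y\mapsto y'$, such that $L_{y'}-L_y+\omega_b$ is $O(s^{2K})$ on $B_n$, and is $O(s^N)$ at the points of $B_n$ within distance $\delta$ of the graph of $X$. The estimates are uniform in $X$, $b$ and $y$.
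\end{Lem}

\begin{proof}
Suppose that $y_1',\dots,y_{i-1}'$ have been defined. Let
$$
g=R_i(y_1,\dots,y_{i-1})-R_i(y_1',\dots,y_{i-1}')\quad\text{if }i>1,\qquad g=s^{-2K-1}\omega_b\quad\text{if }i=1.
$$
This function has weight $\gamma_i$. Apply (W2), truncate the solution as in (W3), and round its coefficients. We get an element $\xi_i$ of the $i$-th lattice, with coefficients $O(\delta^{-\gamma_i})$, such that $\frac12\sum_j\xi_{i,j}Q_j=g+O(s^N)$ near the graph. Set $y_i'=y_i+\xi_i\in Y_i'$. Since $\xi_i$ depends only on $y_1,\dots,y_{i-1}$, the map $y\mapsto y'$ is injective.

Near the graph and up to $O(s^N)$, the difference $G_i(y')-G_i(y)$ equals $s^{-2K-1}\omega_b$ for $i=1$ and vanishes for $1<i\le N$. Both estimates now follow from Lemma~\ref{average}(3).
\end{proof}

\subsection{End of the proof of Theorem~\ref{disjoint}}
We apply Theorem~\ref{tangency} on $\cH_n$, with $\ell_y$ and $\ell_*$ the actions of $L_y$ and $L_*$, and with
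$$
\sigma=s^{2K+1},\qquad\tau=s^{N-1}.
$$
Take $O(\delta^{-2m-1})$ smooth functions $\varphi\ge0$ on $\T\times TM$ whose sum is at most $1$ and equals $1$ on $B_n$. We require supports of diameter at most $\delta$, with bounded overlap and contained in $B_{n+1}$, and $\|\varphi\|_{C^2}=O(\delta^{-2})$.

For a $\Lambda$-Lipschitz vector field $X$ with $|X|\le n$, let $P(X)$ be the set of those $\varphi$ whose support meets the graph of $X$. Let $\cP$ be the collection of all the sets $P(X)$. For small $s$ there are at most $J-1$ functions $\varphi$, so $\#\cP\le2^{J-1}$. Put
$$
F_P(\mu)=\delta^3\sum_{\varphi\notin P}\int\varphi\,d\mu .
$$

\emph{Hypothesis} (i). Let $\phi(z)=(\tau/J)(1-e^{-Jz/\tau})$. For $z\ge0$ we have $0<\phi'(z)\le1=\phi'(0)$ and $z\phi'(z)\le\tau/J$. Let $\mu^*$ minimize
$$
\int(L_y-c)\,d\mu-\delta^3\sum_\varphi\phi\Big(\int\varphi\,d\mu\Big)
$$
on $\cH_n$. Differentiating along segments, we see that $\mu^*$ minimizes on $\cH_n$ the action of $L'-c$, where
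$$
L'=L_y-\delta^3\sum_\varphi w_\varphi\varphi,\qquad w_\varphi=\phi'\Big(\int\varphi\,d\mu^*\Big).
$$
The difference $L'-L_y$ has compact support and is $O(\delta)$ in $C^2$. So $L'$ is Tonelli and (U) applies to it. Hence $\mu^*\in\fM(L'-c)$, and $\mu^*$ is carried by the graph of a field $X$ as above. Let $P=P(X)$. Then $w_\varphi=1$ for $\varphi\notin P$. For every $\mu\in\cH_n$, the minimality of $\mu^*$ gives
\begin{align*}
F_P(\mu)\le\delta^3\sum w_\varphi\int\varphi\,d\mu
&\le\int(L_y-c)\,d(\mu-\mu^*)+\delta^3\sum w_\varphi\int\varphi\,d\mu^*\\
&\le\int(L_y-c)\,d\mu+\alpha_y(c)+\tau .
\end{align*}

\emph{Hypothesis} (ii). Given $P$, choose $X$ with $P=P(X)$ and use Lemma~\ref{shift}. Within distance $\delta$ of the graph, the error $O(s^N)$ is less than $10^{-4}J^{-1}\tau$ for small $s$. At the other points of $B_n$ the integrand of $F_P$ equals $\delta^3$, and the error $O(s^{2K})$ is less than $10^{-4}J^{-1}\delta^3$.

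\emph{Hypothesis} (iii). Apply \eqref{tang} to $w=u_y+b_0$. By Lemma~\ref{average}(1), $\alpha_{L_1-w}=\alpha_{L_y}+b_0$. By (U) and the choice of $n$, the functions $\alpha_{L_y}$ and $\alpha_{L_*}$ coincide on $B(0,R+1)$ with the functions $\alpha_y$ and $\alpha_*$ computed on $\cH_n$.

Theorem~\ref{tangency} now yields
$$
s^{N-3}=\sigma^{d+1}\le CJ^d\tau=O(s^{N-3/2}),
$$
which is false for small $s$. So every set $\mathcal B$ has empty interior, and Theorem~\ref{disjoint} is proved. \qed

\appendix
\section{Convex Functions}

The first estimate is a Sard lemma of a classical type. We include the proof because the borderline case $p=2e$ is needed.

\begin{Prop}\label{sard}
Let $Z\subset\R^p$ be bounded, let $e\ge1$, and let $\phi:Z\to\R^e$ satisfy $|\phi(z)-\phi(z')|\le C|z-z'|^2$. Then $\phi^{-1}(y)$ is $(p-2e)$-negligible for almost every $y\in\R^e$.
\end{Prop}

\begin{proof}
We may assume that $p\ge1$ and, extending $\phi$, that $Z$ is compact. Fix an integer $l$, and consider the cubes $Q$ of a grid of side $r\le1$ which meet $Z$. Each satisfies $\diam\phi(Z\cap Q)\le Cr^2$.

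Call $Q$ \emph{full} if all its $l^p$ subcubes of side $r/l$ meet $Z$. In a full cube, two points of $Z$ are joined by a chain in $Z$ with $O(l)$ steps of length $O(r/l)$. So $\diam\phi(Z\cap Q)\le Cr^2/l$. Each of the other cubes contains a subcube which misses $Z$. Their total volume is therefore at most $l^p\,|\{0<\operatorname{dist}(\cdot,Z)\le r\sqrt p\}|$, which tends to $0$ with $r$.

Let $\kappa=\max(p-2e,0)$. Since $r^{\kappa+2e}\le r^p$,
$$
\limsup_{r\to0}\int_{\R^e}\sum_Qr^\kappa\,\mathbf 1_{\phi(Z\cap Q)}(y)\,dy\le Cl^{-e}.
$$
Up to a constant, the integrand bounds $\cont_\kappa\phi^{-1}(y)$. As $l$ is arbitrary, this content vanishes almost everywhere.
\end{proof}

The second estimate is a version for functions of the cap covering theorem of \cite{ELR}; the sets $V(h)$ play the part of Macbeath regions. Let $f$ be a lower semicontinuous convex function with compact domain in $\R^d$. Suppose that $|f|\le C_1$ on its domain, and that the domain contains $B(0,R+2)$. For $0<\tau\le1$ and $h\in U=B(0,R+1)$, put
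$$
V(h)=\{x:f(h+x)+f(h-x)-2f(h)\le\tau\},\qquad V^*(h)=\tau V(h)^\circ ,
$$
where $V^\circ$ denotes the polar body of $V$.

\begin{Prop}\label{volume}
$\displaystyle\int_U\frac{|V^*(h)|}{|V(h)|}\,dh\le C$, where $C$ depends only on $d$ and $C_1$.
\end{Prop}

\begin{proof}
Define the convex sets
$$
S(p)=\{h:f(h)+f^*(p)-p\cdot h\le\tau\},\qquad P(h)=\{p:h\in S(p)\}.
$$
For $h\in U$ we have $P(h)\subset B(0,2C_1+1)$. Fix such an $h$ and drop it from the notation.

We first show that $V^*\subset2(P-P)$. Take $p_1\in\partial f(h)$ and let $g(x)=f(h+x)-f(h)-p_1\cdot x$. Then $g^*\ge0=g^*(0)$ and $P-p_1=\{g^*\le\tau\}$. Let $x\in\tau(P-P)^\circ$. If $g^*(q)\le\tau$, then $q\cdot x\le\tau$. Otherwise $\tau q/g^*(q)\in P-p_1$, so $q\cdot x\le g^*(q)$. Hence $g(x)=g^{**}(x)\le\tau$, and likewise $g(-x)\le\tau$. It follows that $x/2\in V$, and we conclude by taking polars.

By John's theorem there are a point $p_0$ and a centered ellipsoid $D$ with $p_0+D\subset P\subset p_0+dD$. So $V^*\subset4dD$. Let $p\in p_0+\frac12D$ and $h+x\in S(p)$. For $q\in\frac12D$ we have $p+q\in P$, and thus
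$$
f(h)+(p+q)\cdot x-\tau\le f(h+x)\le f(h)+p\cdot x+\tau .
$$
So $q\cdot x\le2\tau$ for all such $q$, which gives $x\in16dV$. Hence $|S(p)|\le(16d)^d|V|$ for $p\in p_0+\frac12D$, and
$$
\frac{|V^*(h)|}{|V(h)|}\le(8d)^d(16d)^d\int_{P(h)}\frac{dp}{|S(p)|}.
$$
Integrate over $h\in U$. Since $p\in P(h)$ means $h\in S(p)$, Fubini's theorem bounds the result by $(128d^2)^d\,|B(0,2C_1+1)|$.
\end{proof}

\end{document}
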